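# NO ARBITRAGE WITH FINITELY MANY TRADES

Claude

*Autonomous unpublished manuscript*

We characterize the continuous price processes that admit no arbitrage when an investor trades finitely often on almost every path. No semimartingale property is assumed, and no limits of strategies are taken. The criterion is two-way crossing, together with the existence of absolutely continuous measures under which the price is a local martingale outside finitely many arbitrarily small gaps in time. The same measures give the superhedging price. As one consequence, a Gaussian process with stationary increments is free of arbitrage exactly when it is equivalent to a Brownian motion.

**1. Introduction.** In 1994, Delbaen and Schachermayer [9] proved that a locally bounded price process which is not a semimartingale admits a free lunch with vanishing risk (see also [1, 16]). A free lunch is a sequence of strategies, each of which may lose money, so their theorem does not say whether a riskless profit can be made. For fractional Brownian motion, Rogers [20] and Cheridito [7] showed that it can, with finitely many trades on each path. Cheridito also showed that the profit disappears if a fixed waiting time separates the trades. Jarrow, Protter and Sayit [14] then asked which processes are free of arbitrage under such restrictions, and found broad sufficient conditions. Bender [2] characterized the absence of arbitrage when the number of trades has a nonrandom bound, and Peyre [18] proved that fractional Brownian motion meets Bender's conditions.

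In this article the waiting time must be positive but may depend on the path. Equivalently, the number of trades is finite but need not be bounded. We know of no general criterion for the absence of arbitrage in this class, and there are two reasons to want one. First, the class contains the strategies of Rogers and Cheridito, whose constructions use special features of fractional Brownian motion. They do not apply to the mixed fractional model, for which only approximate arbitrage is obtained in [3]. Second, the fundamental theorem for arbitrage in its plain sense, developed by Levental and Skorohod [17], Delbaen and Schachermayer [10], Kabanov and Stricker [15] and Strasser [21], assumes a continuous semimartingale and allows continuous trading. Recent work treats diffusions that are semimartingales [8] and prices with a discrete range [12]. None of it covers a general continuous process.

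The idea is as follows. A singularity of the price offers a bet that costs as little as one likes and is won with probability as close to one as one likes. Finitely many such bets may all be lost. But if they follow one another without end, the investor wins after finitely many attempts. Absence of arbitrage should therefore mean that, with positive probability, the singularities fit into finitely many small intervals, outside which the classical theory applies.

We need three definitions. Fix $T<\infty$ and a space $(\Omega,\mathcal F_T,\mathbb F,P)$ satisfying the usual hypotheses. The discounted price $X$ is a continuous adapted process in $\mathbb R^d$. Stopping times take values in $[0,T]$, $\inf\emptyset=T$, and $X^\tau$ is $X$ stopped at $\tau$.

DEFINITION 1. A strategy $\varphi=\sum_{k\ge0}h_k1_{(\tau_k,\tau_{k+1}]}$ is *almost simple* if the $\tau_k$ are increasing stopping times, almost surely $\tau_k=T$ for some $k$, and $h_k$ is $\mathcal F_{\tau_k}$ measurable. It is *simple* if $\tau_k=T$ for a nonrandom $k$. Its gain is the finite sum
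$$\varphi\cdot X=\sum_k\langle h_k,X^{\tau_{k+1}}-X^{\tau_k}\rangle .$$
It is *admissible* if its gain is bounded below by a constant. An *arbitrage* is an admissible strategy whose terminal gain is nonnegative and not a.s. zero. We say that (NA) holds if there is no almost simple arbitrage.

DEFINITION 2 (Bender [2]). $X$ has *two-way crossing*, (TWC), if for every stopping time $\sigma$ and $\mathcal F_\sigma$ measurable vector $h$,
$$\inf\{t\ge\sigma:\langle h,X_t-X_\sigma\rangle>0\}=\inf\{t\ge\sigma:\langle h,X_t-X_\sigma\rangle<0\}\quad\text{a.s.}$$

DEFINITION 3 (Martingale measures with gaps). A *control* is a continuous adapted process $R$ with values in some Euclidean space. For a stopping time $\sigma$, let $\mathcal M(\sigma,R)$ consist of the probabilities $Q\ll P$ that are equivalent to $P$ on $\mathcal F_\sigma$ and for which there are stopping times $\sigma\le\alpha_1\le\beta_1\le\alpha_2\le\beta_2\le\cdots$ such that:

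(i) $Q$-a.s., $\alpha_k=T$ for some $k$, and $\beta_k<T$ whenever $\alpha_k<T$;

(ii) $Q$-a.s., $\sum_k\sup_{\alpha_k\le t\le\beta_k}|R_t-R_{\alpha_k}|\le1$;

(iii) $Y=X-X^\sigma-\sum_k(X^{\beta_k}-X^{\alpha_k})$ is a $Q$-local martingale.

The intervals $(\alpha_k,\beta_k]$ are the *gaps*, and $\Gamma$ denotes their union.

THEOREM 1. *A continuous adapted process $X$ satisfies* (NA) *if and only if it satisfies* (TWC) *and $\mathcal M(\sigma,R)\ne\emptyset$ for every stopping time $\sigma$ and every control $R$.*

The control expresses that the gaps are small. For $R_t=(t,X_t)/\varepsilon$, both their total length and the total price movement across them are at most $\varepsilon$. Quantifying over controls is analogous to quantifying over all transaction costs in [13]. Examples show that the gaps cannot be omitted and that $Q$ cannot be required to be equivalent to $P$.

Section 2 proves Theorem 1. It also proves that a process which is not a semimartingale near $T$, under any $Q\ll P$, admits a sure profit on an arbitrarily small credit line. Section 3 gives examples and a criterion without controls for all continuous Gaussian processes. Section 4 shows that the gaps disappear if trades may accumulate at one time, which removes the semimartingale assumption from the theorem of [15, 21]. Section 5 gives the superhedging duality. Apart from Remark 1, we do not treat prices with jumps.

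**2. Theorems.** Almost simple strategies are the left continuous adapted processes whose paths are step functions with finitely many jumps. They form a vector space that is stable under stopping and pasting. When we pass to a measure $P'\ll P$, we complete the filtration. Stopping times and coefficients for the completed filtration agree $P'$-a.s. with ones for $\mathbb F$, and we always use these versions.

We rely on four published results.

(A) [5, Lemma 2.3]. For a convex set of nonnegative random variables there is an event $U$ such that the set is bounded in probability outside $U$, while some sequence in the set tends to infinity in probability on $U$.

(B) [1, Theorem 1.6], refining [9, Theorem 7.2]. If a locally bounded càdlàg adapted process $S$ is not a semimartingale, there are simple strategies $\varphi^n$ with $\|\varphi^n\|_\infty\to0$ and $\|(\varphi^n\cdot S)^-\|_\infty\to0$ such that $(\varphi^n\cdot S)_T^+$ does not tend to zero in probability.

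(C) [9, 11]. Let $Y$ be a continuous semimartingale. Suppose that $(\xi^n\cdot Y)_T\to0$ in probability whenever the $\xi^n$ are admissible integrands with $\|(\xi^n\cdot Y)_T^-\|_\infty\to0$. Then $Y$ has equivalent local martingale measures. For bounded $f$, if $x$ is the supremum of $E_Qf$ over these measures, then $x+(\xi\cdot Y)_T\ge f$ for some admissible integrand $\xi$.

(D) [2, Proposition 3.3]. (TWC) holds if and only if no simple arbitrage has a gain that is nonnegative at all times.

Our first lemma turns approximation in probability into almost sure approximation.

LEMMA 1. *Let $G$ be a continuous adapted process that is a limit, uniformly in probability, of gains of almost simple strategies. For every $\varepsilon>0$ there is an almost simple $\varphi$ with $\sup_t|(\varphi\cdot X)_t-G_t|\le\varepsilon$ a.s.*

PROOF. Choose $\varphi^n$, $n\ge1$, so that $D^n=\varphi^n\cdot X-G$ satisfies $P(\sup|D^n|\ge\varepsilon2^{-n-1})\le2^{-n}$. Put $\nu_0=0$ and
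$$\nu_n=\inf\{t\ge\nu_{n-1}:|D^n_t-D^n_{\nu_{n-1}}|\ge\varepsilon2^{-n}\}.$$
If $\sup|D^n|<\varepsilon2^{-n-1}$, then $\nu_n=T$. By the Borel–Cantelli lemma, $\varphi=\sum_n\varphi^n1_{(\nu_{n-1},\nu_n]}$ is almost simple. The error accumulated on the $n$th interval is at most $\varepsilon2^{-n}$. □

In particular, the lemma applies to every stochastic integral when $X$ is a continuous semimartingale.

For a random set of times $I$, let $\mathcal V(I)$ be the convex set of nonnegative processes $V=1+\varphi\cdot X$, where $\varphi$ is almost simple and vanishes outside $I$. Call $I$ *viable* if $\{V_T:V\in\mathcal V(I)\}$ is bounded in probability. Call $I$ *explosive on* an event $A$ if $V^n_T\to\infty$ in probability on $A$ for some sequence in $\mathcal V(I)$. These notions have three elementary properties.

(V1) Subsets of viable sets are viable. If $I_1\subset(0,\tau]$ and $I_2\subset(\tau,T]$ are viable, so is their union. Indeed, for $V\in\mathcal V(I_1\cup I_2)$ we have $V^\tau\in\mathcal V(I_1)$, $V'=(1+V_{\cdot\vee\tau})/(1+V_\tau)\in\mathcal V(I_2)$, and $1+V_T=(1+V_\tau)V'_T$.

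(V2) By (A), a set that is explosive on each of countably many events is explosive on their union. If $(\sigma,\tau]$ is explosive on $A$, and $\sigma'\le\sigma$ and $\tau\le\tau'$ on $A$, then $(\sigma',\tau']$ is explosive on $A$. To see this, trade only on $\{\sigma'\le\sigma\}$ and stop at $\tau'$.

(V3) If $(\sigma,\tau]$ is viable, then $X^\tau-X^\sigma$ is a semimartingale. Otherwise, rescaling the strategies in (B) would contradict viability.

LEMMA 2. *Let $\sigma\le\tau$ be stopping times and $A$ an event. If $(\sigma,\tau]$ is not explosive on $A$, there is a stopping time $\nu\in[\sigma,\tau]$ such that $(\sigma,\nu]$ is viable and $P(A\cap\{\nu=\tau\})>0$.*

PROOF. By (A), the terminal values of $\mathcal V((\sigma,\tau])$ are bounded in probability on some $C\subset A$ with $P(C)>0$. Let $D_t=P(C\mid\mathcal F_t)$ and $\nu=\inf\{t\ge\sigma:D_t\le\delta\}\wedge\tau$. Since $\inf_tD_t>0$ a.s. on $C$, we have $P(C\cap\{\nu=\tau\})>0$ for small $\delta>0$.

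Let $V\in\mathcal V((\sigma,\nu])$, and let $\kappa$ be the first time that $V$ reaches $n>1$. By continuity, $\{V_T>n\}\subset\{\kappa<\nu\}$. On the latter event $D_\kappa>\delta$. Hence
$$\delta P(V_T>n)\le E[D_\kappa;\kappa<\nu]\le P(C\cap\{V^\kappa_T\ge n\}).$$
The right side tends to zero as $n\to\infty$, uniformly in $V$. □

The next lemma describes how viability ends: either just before a certain time, or just after it.

LEMMA 3. *For every stopping time $\sigma$ there are stopping times $\sigma\le\zeta_n\uparrow\zeta$ such that each $(\sigma,\zeta_n]$ is viable and, with $L=\{\zeta_n<\zeta\text{ for all }n\}$:*

(i) *$(\zeta_n,\zeta]$ is explosive on $L$ for every $n$;*

(ii) *$(\zeta,\beta]$ is explosive on $\{\beta>\zeta\}\setminus L$ for every stopping time $\beta\ge\zeta$.*

PROOF. Let $\mathcal T$ be the set of stopping times $\nu\ge\sigma$ for which $(\sigma,\nu]$ is viable. By (V1) it is closed under maxima. Let $\zeta$ be its essential supremum. Choose $\zeta_n\uparrow\zeta$ in $\mathcal T$ so that $\bigcup_n\{\zeta_n=\zeta\}$ is the essential union of the events $\{\nu=\zeta\}$, $\nu\in\mathcal T$.

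If (i) failed, Lemma 2 and (V1) would give $\nu\in\mathcal T$ with $P(L\cap\{\nu=\zeta\})>0$, contrary to this choice.

If (ii) failed, Lemma 2 would give $\nu\ge\zeta$ such that $(\zeta,\nu]$ is viable and $P(\zeta_n=\zeta<\nu)>0$ for some $n$. Let $\nu'=\nu$ on $\{\zeta_n=\zeta\}$ and $\nu'=\zeta_n$ elsewhere. This is a stopping time, and $(\zeta_n,\nu']\subset(\zeta,\nu]$. So $\nu'\in\mathcal T$, although it exceeds $\zeta$ with positive probability. □

We now construct the gaps. No assumption about arbitrage is needed yet.

LEMMA 4. *Given $\sigma$ and a control $R$, there are stopping times $\sigma=\beta_0\le\alpha_1\le\beta_1\le\cdots$ and $\sigma=\theta_0\le\theta_1\le\cdots\uparrow\theta$ with the following properties, where $N=\{\theta_n<T\text{ for all }n\}$.*

(a) *Conditions* (i) *and* (ii) *of Definition 3 hold $P$-a.s. outside $N$, and $\theta_n\le\beta_n$.*

(b) *$(\sigma,\theta_n]\setminus\Gamma$ is viable for every $n$.*

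(c) *For every $n$, $\theta_n<\theta$ on $N$, and $(\theta_n,\theta]$ is explosive on $N$.*

(d) *$(\alpha_1,\beta]$ is explosive on $\{\alpha_1<\beta\}$ for every stopping time $\beta\ge\alpha_1$.*

PROOF. Given $\beta_{k-1}$, apply Lemma 3 at that time, and call the resulting objects $\zeta^k_n$, $\zeta^k$ and $L_k$. After passing to a subsequence,
$$P(\{\zeta^k_n<\zeta^k\}\setminus L_k)\le2^{-n-k}.\tag{1}$$
Let $\alpha_k=\zeta^k$ outside $L_k$ and $\alpha_k=T$ on $L_k$, and put
$$\beta_k=\inf\{t\ge\alpha_k:|R_t-R_{\alpha_k}|\ge2^{-k}\}\wedge\tfrac12(\alpha_k+T).$$
Condition (ii) of Definition 3 then holds, and $\alpha_k<\beta_k<T$ whenever $\alpha_k<T$. Once $\alpha_k=T$, all later times equal $T$ and no later $L_j$ occurs. Property (d) follows from Lemma 3(ii) and (V2).

Let $\eta^k_n=\zeta^k_n$ if $\zeta^k_n<\alpha_k$, and $\eta^k_n=T$ otherwise. Define
$$\theta_n=\beta_n\wedge\eta^1_n\wedge\cdots\wedge\eta^n_n .$$
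These stopping times increase, because $\eta^k_n$ increases with $n$ and $\eta^{n+1}_{n+1}\ge\beta_n$. The set $(\sigma,\theta_n]\setminus\Gamma$ lies in the union of the successive viable intervals $(\beta_{k-1},\zeta^k_n]$, $k\le n$. Thus (V1) gives (b).

By (1) and the Borel–Cantelli lemma, almost surely the following holds for all large $n$: $\eta^k_n=T$ for every $k$ for which $L_k$ does not occur. There are therefore three cases.

1. No $L_k$ occurs, and $\alpha_k=T$ for some $k$. Then $\theta_n=T$ for large $n$.
2. Some $L_k$ occurs. Then $\theta_n=\zeta^k_n<\zeta^k=\theta$ for large $n$.
3. $\alpha_k<T$ for all $k$. Then $\theta_n=\beta_n<\beta_{n+1}\le\theta$ for large $n$.

So $N$ is the union of the last two cases. This proves (a) and the first half of (c).

By Lemma 3(i) and (V2), $(\theta_n,\theta]$ is explosive on each event $L_k\cap\{\theta_n\le\zeta^k_m\}$, and these events exhaust case 2. In case 3 we have $\theta_n\le\zeta^{n+1}<\beta_{n+1}\le\theta$, so Lemma 3(ii) and (V2) apply. □

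The event $N$ can be insured at an arbitrarily small cost. The device of trying repeatedly until the first success goes back to [20] and [7].

LEMMA 5. *Let $\theta_n\uparrow\theta$ be any stopping times satisfying* (c), *with $N=\{\theta_n<T\text{ for all }n\}$. Given $n$ and $\varepsilon,K>0$, there are a stopping time $\kappa\ge\theta_n$ and an almost simple $\chi$ vanishing outside $(\theta_n,\kappa]$ such that, almost surely,*
$$\chi\cdot X\ge-\varepsilon,\qquad N\subset\{\kappa<T\}\subset\{(\chi\cdot X)_T\ge K\},\qquad\kappa\le\theta_m\text{ for some }m.$$

PROOF. Let $c_j=\varepsilon2^{-j-1}$. For $j\ge n$, choose $V^j=1+\varphi^j\cdot X$ in $\mathcal V((\theta_j,\theta])$ with
$$P(N\cap\{c_jV^j_T\le K+\varepsilon\})\le2^{-j}.$$
On $[0,\theta_m]$, only the terms with $j<m$ contribute to $G=\sum_{j\ge n}c_j(V^j-1)$. Thus $G$ is defined on $\bigcup_m[0,\theta_m]$, and $G\ge-\varepsilon$ there. Let $\kappa$ be the first time in this set at which $G\ge K$, and let $\kappa=T$ if there is none.

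Almost surely on $N$, some $j$ satisfies $c_jV^j_\theta>K+\varepsilon$. By continuity the same inequality holds at a time $t<\theta$, and then $G_t\ge K$. So $\kappa<\theta$ on $N$. Outside $N$, $\theta_m=T$ for some $m$. In both cases $\kappa\le\theta_m$ for some $m$, so $\chi=1_{(0,\kappa]}\sum_{j\ge n}c_j\varphi^j$ is almost simple. Its gain is $G^\kappa$. □

This already replaces the free lunch in (B) by a sure profit for a large class of processes.

THEOREM 2. *Suppose that there are no $s<T$ and $Q\ll P$ such that $X$ is a $Q$-semimartingale on $[s,T]$. Then for every $\varepsilon>0$ there is an almost simple $\varphi$ with $\varphi\cdot X\ge-\varepsilon$ and $(\varphi\cdot X)_T\ge1$ a.s.*

PROOF. Each $(s,T]$ is explosive on $\Omega$. Otherwise Lemma 2 and (V3) would make $X$ a semimartingale on $[s,T]$ under $P(\cdot\mid\nu=T)$. Apply Lemma 5 with $\theta_n=nT/(n+1)$, for which $N=\Omega$. □

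REMARK 1. Theorem 2 remains true for locally bounded càdlàg $X$. We may delete a jump at $T$, since this does not affect the hypothesis and the strategy stops before $T$. The proof of Lemma 5 with $\theta=T$ needs no further continuity, so it suffices to show that $(s,T]$ is explosive on $\Omega$.

If it is not, (A) gives an event $C$ of positive probability on which the terminal values of $\mathcal V((s,T])$ are bounded in probability. We may assume that $C\subset\{\nu=T\}$ for a stopping time $\nu$ with $X^\nu-X_0$ bounded. Apply (B) under $P(\cdot\mid C)$ to a coordinate of $X-X^s$. Stop $\varphi^n$ at $\nu$, or when its loss exceeds the bound that holds on $C$. This changes nothing on $C$. The overshoot is $O(\|\varphi^n\|_\infty)$, so the losses tend to zero uniformly under $P$ as well. Rescaling now contradicts the choice of $C$.

For the next two lemmas, assume (NA), take the objects of Lemma 4, and put $E=\Omega\setminus N$. On $E$ there are finitely many gaps, so the process $Y$ of Definition 3 is defined there, and $\psi\cdot Y=(\psi1_{(\sigma,T]\setminus\Gamma})\cdot X$. We first show how to carry strategies from the market $Y$, conditioned on $E$, back to the original market.

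LEMMA 6. *We have $P(E)>0$, and $P'=P(\cdot\mid E)$ is equivalent to $P$ on every $\mathcal F_{\theta_m}$. Let $\psi$ be almost simple under $P'$, with $\psi\cdot Y\ge-a$ $P'$-a.s.*

(i) *For every $m$, $\psi1_{(\sigma,\theta_m]\setminus\Gamma}$ is almost simple under $P$, and its gain is at least $-a$ $P$-a.s.*

(ii) *Given $n$ and $\varepsilon,K>0$, there is a strategy $\varphi$, admissible and almost simple under $P$, that equals $\psi1_{(\sigma,T]\setminus\Gamma}$ on $[0,\theta_n]$ and satisfies*
$$(\varphi\cdot X)_T\ge K\ \text{ on }N,\qquad(\varphi\cdot X)_T\ge K\wedge\big((\psi\cdot Y)_T-\varepsilon\big)\ \text{ on }E.$$

PROOF. The event $A=\{P(E\mid\mathcal F_{\theta_m})=0\}$ belongs to $\mathcal F_{\theta_m}$ and is a.s. contained in $N$. If $\chi$ is the strategy of Lemma 5 started at $\theta_m$, then $1_A\chi$ is an arbitrage unless $P(A)=0$. This proves the first assertion.

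Let $\tau_k$ be the trading times of $\psi$. The event $\{\tau_k<\theta_m\text{ for all }k\}$ belongs to $\mathcal F_{\theta_m}$ and is $P'$-null, so it is $P$-null. At most $m$ gaps meet $(\sigma,\theta_m]$, so the strategy in (i) is almost simple under $P$. The event that its gain falls below $-a$ also belongs to $\mathcal F_{\theta_m}$ and is $P'$-null. This proves (i).

For (ii), take $\chi$ and $\kappa$ from Lemma 5, with $K+a$ in place of $K$, and let
$$\varphi=(\psi1_{(\sigma,T]\setminus\Gamma}+\chi)1_{(0,\kappa]}.$$
Almost surely $\kappa\le\theta_m$ for some $m$. By (i), $\varphi$ is almost simple and its gain is at least $-a-\varepsilon$. On $\{\kappa<T\}$, which contains $N$, its terminal gain is at least $K$. On $\{\kappa=T\}$ it is at least $(\psi\cdot Y)_T-\varepsilon$. □

LEMMA 7. *Under $P'$, the process $Y$ is a semimartingale satisfying the hypothesis of* (C). *Each of its local martingale measures $Q\sim P'$ belongs to $\mathcal M(\sigma,R)$.*

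PROOF. We prove two statements about strategies $\psi$ that are admissible and almost simple under $P'$.

*First, the variables $(\psi\cdot Y)_T$ with $\psi\cdot Y\ge-1$ are bounded in $P'$-probability.* By Lemma 6(i) and Lemma 4(b), the variables $(\psi\cdot Y)_{\theta_m}$ are bounded in $P$-probability for each $m$, and hence in $P'$-probability. The statement follows because $P'(\theta_m=T)\to1$.

*Second, if $b\ge0$ and $(\psi\cdot Y)_T\ge-b$, then $\psi\cdot Y\ge-b$ at all times, $P'$-a.s.* Otherwise there are $t$, $n$ and $\delta>0$ such that
$$A=\{t\le\theta_n,\ (\psi\cdot Y)_{t\wedge\theta_n}\le-b-2\delta\}\in\mathcal F_t$$
has positive probability. The strategy $1_A1_{(t,T]}\psi$ is admissible under $P'$ and gains at least $2\delta$ on $A$. Apply Lemma 6(ii) to it, with this $n$ and $\varepsilon=K=\delta$. On $A$, the resulting $\varphi$ vanishes up to time $t$ and gains at least $\delta$. So $1_A1_{(t,T]}\varphi$ is an arbitrage under $P$, a contradiction.

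The first statement and (B) show that $Y$ is a $P'$-semimartingale. By Lemma 1, applied to $Y$ under $P'$, both statements extend to all admissible integrands. Now let $\xi^n$ be admissible integrands with $(\xi^n\cdot Y)_T\ge-\varepsilon_n$, where $0<\varepsilon_n\to0$. The second statement gives $\xi^n\cdot Y\ge-\varepsilon_n$. By the first, the variables $(\xi^n\cdot Y)_T/\varepsilon_n$ are bounded in probability. Hence $(\xi^n\cdot Y)_T\to0$ in probability, as required in (C).

The last assertion follows from Lemma 4(a) and the equivalence of $P'$ and $P$ on $\mathcal F_{\theta_0}=\mathcal F_\sigma$. □

PROOF OF THEOREM 1. If (NA) holds, then (TWC) follows from (D), and $\mathcal M(\sigma,R)\neq\emptyset$ by Lemma 7 and (C).

Conversely, assume the two conditions. Let $G=\varphi\cdot X$ be an admissible almost simple gain with $G_T\ge0$. Suppose that $A=\{G_t\le-2\delta\}$ has positive probability for some $t$ and $\delta>0$. Take $Q\in\mathcal M(t,G/\delta)$, so that $Q(A)>0$. By Definition 3(ii), the $Q$-local martingale $M=\varphi\cdot Y$ differs from $G-G^t$ by at most $\delta$. Thus $1_AM$ is a local martingale that starts at zero and is bounded below. It is therefore a supermartingale, which is impossible because $M_T\ge\delta$ on $A$.

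Hence $G\ge0$ at all times. If $P(G_T>0)>0$, then stopping $\varphi$ at its $k$th trading time, for $k$ large, gives a simple arbitrage with nonnegative gain. This contradicts (D). □

**3. Examples.** In this section $B$ is a standard Brownian motion, and $B^H$ is an independent fractional Brownian motion with Hurst index $H$.

EXAMPLE 1. Let $X=B+g$, where $g(t)=\sqrt t\sin(1/t)$ and $g(0)=0$. Since $g$ has infinite variation, $X$ is not a semimartingale under any $Q\ll P$. Nevertheless (NA) holds.

Indeed, at a stopping time $\sigma<T$ we have $g(\sigma+u)-g(\sigma)=O(\sqrt u)$, so the law of the iterated logarithm gives (TWC). Given $\sigma$ and $R$, use the single gap $(\sigma,\beta]$, where
$$\beta=\inf\{t\ge\sigma:|R_t-R_\sigma|\ge1\}\wedge\tfrac12(\sigma+T).\tag{2}$$
As $\beta>0$, the $\mathcal F_\beta$ measurable variable $\int_\beta^Tg'(t)^2\,dt$ is finite. Girsanov's theorem then removes the drift after $\beta$.

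By contrast, Theorem 2 applies to $B_t+g(T-t)$. The same singularity gives a sure profit when it is approached from the left.

EXAMPLE 2. The process $X=B^{1/3}$ has no simple arbitrage [14, Example 7]. We show that it violates (NA). Thus the invariance under monotone maps found in [14] does not extend to almost simple strategies.

Suppose that $Q\in\mathcal M(0,R)$ with $R_t=(t,X_t)/\varepsilon$ and $\varepsilon<1/2$. Outside the gaps and the zeros of $B$, we have $d[Y]=\frac19|B|^{-4/3}dt$. By scaling and Blumenthal's zero–one law, this integral diverges immediately after any stopping time at which $B$ vanishes. So, $Q$-a.s., $B$ has no zero in any interval $[\beta_{k-1},\alpha_k)$, where $\beta_0=0$. Consequently the local martingale $M=\operatorname{sign}(X)\cdot Y$ differs from $|X|$ by at most $\varepsilon$, and $M\ge-\varepsilon$.

Let $\tau$ be the first time that $M$ reaches $1/2$. Then $Q(\tau<T)\le2\varepsilon$ and $E_Q[M]_\tau=E_QM_\tau^2\le\varepsilon/2$. On $\{\tau=T\}$ we have $|B|\le1$, and hence $[M]_T\ge(T-\varepsilon)/9$. These bounds are incompatible for small $\varepsilon$, so (NA) fails by Theorem 1.

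We turn to Gaussian processes, for which the controls can be eliminated. The first part of the following proof adapts an argument of Stricker [22].

LEMMA 8. *Let $X$ be a continuous Gaussian process and $\mathbb F$ its augmented natural filtration. If $X$ is a semimartingale on $[s,t]$ under some $Q\ll P$, then it is a $P$-semimartingale on $[s,t]$, and its quadratic covariation there is nonrandom.*

PROOF. We use a standard consequence of the Gaussian isoperimetric inequality (see [4]). For each $c>0$ there is $K_c$ such that, for any Gaussian vector $Z$ and any seminorm, $P(\|Z\|\le r)\ge c$ implies $E\|Z\|^2\le K_cr^2$. Since $Q\ll P$, a family of seminorms of Gaussian vectors that is bounded in $Q$-probability is therefore bounded in $L^2(P)$.

Let $U$ be a linear combination of the coordinates of $X$. For a partition $(t_i)$ of $[s,t]$, put
$$\Delta_i=U_{t_{i+1}}-U_{t_i},\qquad m_i=E[\Delta_i\mid\mathcal F_{t_i}],\qquad d_i=\Delta_i-m_i .$$
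These variables are jointly Gaussian. The $d_i$ are independent and centered, with variances $v_i$, say. All bounds below are uniform over partitions.

The sums $\sum\Delta_i^2$ are bounded in $Q$-probability, so $\sum v_i\le E\sum\Delta_i^2$ is bounded. In the identity
$$\sum|m_i|=\sum\operatorname{sign}(m_i)\Delta_i-\sum\operatorname{sign}(m_i)d_i,$$
the first sum on the right is bounded in $Q$-probability, and the second is bounded in $L^2(P)$. Hence $\sum|m_i|$ is bounded in $Q$-probability, and so in $L^2(P)$. Thus $U$ is a $P$-quasimartingale, and in particular a semimartingale.

As the mesh tends to zero, $\max v_i\to0$, so $\sum d_i^2-\sum v_i\to0$ in $L^2$. Also $\max|m_i|\to0$ in probability, by Doob's inequality applied to the conditional expectations of the modulus of continuity of $U$. Hence $\sum m_i^2\to0$ and $\sum\Delta_i^2-\sum v_i\to0$ in probability. So $[U]_t-[U]_s$ is nonrandom. The same argument applies on every subinterval. □

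THEOREM 3. *A continuous Gaussian process $X$ satisfies* (NA) *in its augmented natural filtration if and only if it satisfies* (TWC) *and, for every $t\in(0,T]$, there is $s<t$ such that $X-X_s$ is a martingale on $[s,t]$ under a probability equivalent to $P$.*

PROOF. Assume the two conditions, and let $G$ be an admissible almost simple gain with $G_T\ge0$. Let $t$ be the smallest time such that $G\ge0$ a.s. on $[t,T]$. If $t>0$, then under an equivalent measure $G$ is a local martingale, bounded below, on some interval $[s,t]$. Conditional Fatou gives $G\ge0$ on $[s,t]$, a contradiction. So $G\ge0$ throughout, and (TWC) gives $G_T=0$ as in the proof of Theorem 1.

Conversely, assume (NA) and fix $t$. Since (NA) also holds with horizon $t$, Theorem 1 gives a measure $Q\ll P$ with finitely many gaps, all ending before $t$. For some $s<t$, the stopping time $\rho=\inf\{u>s:u\in\Gamma\}\wedge t$ satisfies $Q(\rho=t)>0$. The process $X^\rho-X^s$ is a $Q$-local martingale. Lemma 8, applied with $Q(\cdot\mid\rho=t)$, shows that $X$ has a nonrandom quadratic covariation $C$ on $[s,t]$.

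Let $\gamma$ be the law of the continuous Gaussian martingale on $[s,t]$ that starts at zero and has covariation $C$. On an extension of the space, take an independent process $M'$ with this law, and set
$$M=X^\rho-X^s+M'-(M')^\rho .$$
Under $Q$, this is a continuous local martingale with covariation $C$. By Lévy's theorem it has law $\gamma$ and is independent of $\mathcal F_s$.

Let $\lambda$ be the $P$-law of the pair $(X|_{[0,s]},(X-X_s)|_{[s,t]})$. Let $\mu$ be the product of its first marginal with $\gamma$. The $Q$-law of $(X|_{[0,s]},M)$ is absolutely continuous with respect to $\mu$. Its part coming from $\{\rho=t\}$ is nonzero, and is also absolutely continuous with respect to $\lambda$. So the Gaussian measures $\lambda$ and $\mu$ are not mutually singular. By the Feldman–Hájek theorem [4], they are equivalent. The density $d\mu/d\lambda$, evaluated at the pair, defines the required probability. □

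COROLLARY 1. *A continuous Gaussian process with stationary increments and $X_0=0$ satisfies* (NA) *in its augmented natural filtration if and only if its law on $[0,T]$ is equivalent to that of a Brownian motion with a constant, possibly singular, covariance matrix.*

PROOF. Sufficiency is clear. For necessity, use the preceding proof with $t=T$, and put $\delta=T-s$. By stationarity $C$ is linear, so $\gamma$ is the law of a Brownian motion. For $r\le s$, project the equivalence $\lambda\sim\mu$ onto the increments over $[s-r,T]$ and shift time. The law of $X$ on $[0,r+\delta]$ is then equivalent to that of $X$ on $[0,r]$ continued by an independent Brownian motion. Start with $r=0$ and iterate. □

This decides (NA) for all the continuous Gaussian moving averages considered in [14].

EXAMPLE 3. Let $X=B+B^H$ in its own filtration, and let $S_t=\exp(X_t-t/2)$ be the mixed fractional Black–Scholes price. Cheridito [6] proved that $X$ is equivalent to Brownian motion if $H>3/4$. He also proved that it is not a semimartingale on any interval $[0,\delta]$ if $H\le3/4$ and $H\ne1/2$.

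In the latter case, suppose that $S$, and hence $X$, were a semimartingale on $[s,T]$ under some $Q\ll P$. By Lemma 8, $X$ would be one under $P$. By Stricker's theorem on filtration shrinkage [19] and stationarity, $X$ would then be a semimartingale on $[0,T-s]$, which is false.

So Theorem 2 applies to $S$. For every $H\le3/4$ other than $1/2$, the model admits a sure profit with finitely many trades and an arbitrarily small credit line. For $H>1/2$ it has no simple arbitrage [2].

EXAMPLE 4. Let $1/2<H\le3/4$, let $e$ be an independent exponential time of rate $\ell$, and put $X_t=B_t+B^H_{t\wedge e}$. Use the filtration generated by $B$, $B^H$ and $1_{\{e\le t\}}$. Then (TWC) holds by [2, Theorem 3.5], because the perturbation of $B$ is $1/2$-Hölder.

Given $\sigma$ and $R$, define $\beta$ by (2). On $\{\sigma<e\wedge T\}$,
$$P(e\le\beta\mid\mathcal F_\sigma)=\ell\,E[\beta\wedge e-\sigma\mid\mathcal F_\sigma]>0 .$$
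Conditioning on $\{e\le\beta\}\cup\{\sigma=T\}$ therefore gives a member of $\mathcal M(\sigma,R)$, with the single gap $(\sigma,\beta]$. So (NA) holds.

No member of $\mathcal M(0,R)$ is equivalent to $P$. Otherwise, for some $s<T$, the event that $e>T$ and no gap meets $(s,T]$ would have positive probability. Conditionally on it, $B+B^H$ would be a semimartingale on $[s,T]$, contrary to Example 3.

**4. Accumulating trades.** A gap marks an opportunity that can be exploited with certainty only by trading infinitely often just after it appears, as in the immediate arbitrages of [10]. We now allow this at one time.

Call a continuous adapted process $G$ an *improper gain* if there is a stopping time $\nu$ such that $G=0$ on $[0,\nu]$ and $G-G^{(\nu+\delta)\wedge T}$ is an almost simple gain for every $\delta>0$. It is an arbitrage if it is bounded below by a constant and $G_T$ is nonnegative and not a.s. zero.

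THEOREM 4. *No improper gain is an arbitrage if and only if, for every stopping time $\sigma$, there is a probability $Q\ll P$, equivalent to $P$ on $\mathcal F_\sigma$, under which $X-X^\sigma$ is a local martingale.*

The second condition is the one of [15, 21], where $X$ is assumed to be a semimartingale.

PROOF. Suppose that no improper gain is an arbitrage. Then (NA) holds. By Lemma 7 and (C), it suffices to show that $\alpha_1=T$ a.s. in Lemma 4, since there are then no gaps. Put $\nu=\alpha_1$, and suppose that $A=\{\nu<T\}$ has positive probability.

We construct numbers $\delta_n\downarrow0$, starting from $\delta_1=1$, and write $\nu_n=(\nu+\delta_n)\wedge T$. Given $\delta_n$, Lemma 4(d) provides an almost simple gain $F\ge-2^{-n-3}$, produced by trading in $(\nu,\nu_n]$, with
$$P(A\cap\{F_T<2^{-n+1}\})\le2^{-n-1}.$$
Choose $\delta_{n+1}\le\delta_n/2$ so small that $P(\sup_{t\le\nu_{n+1}}|F_t|\ge2^{-n-3})\le2^{-n-1}$. Let $G^n$ be $F-F^{\nu_{n+1}}$, stopped on leaving $(-2^{-n-2},2^{-n})$. It moves only in $(\nu_{n+1},\nu_n]$, and $P(A\cap\{G^n_T<2^{-n}\})\le2^{-n}$.

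The sum $G=\sum_nG^n$ converges uniformly and is an improper gain. Almost surely on $A$, $G^n_T=2^{-n}$ for all large $n$. For large $n$ we therefore have, on $(\nu_{n+1},\nu_n]$,
$$G\ge\sum_{m>n}2^{-m}-2^{-n-2}>0 .$$
So $\kappa=\inf\{t>\nu:G_t\le0\}$ exceeds $\nu$ on $A$. For large $n$, the process $G^{\kappa\wedge\nu_n}$ is an arbitrage, a contradiction.

Conversely, suppose that the measures exist. Let $G$ be an improper gain starting at $\nu$, bounded below, with $G_T\ge0$. Take $\sigma=(t\vee(\nu+\delta))\wedge T$ and the corresponding $Q$. On $\{G_\sigma<0\}$, the local martingale $G-G^\sigma$ is bounded below and ends positive, so this event is null. Letting $\delta\downarrow0$ shows that $G\ge0$ at all times.

Now take $\sigma=\inf\{t:G_t>0\}$ and the corresponding $Q$. After $\sigma_\delta=(\sigma+\delta)\wedge T$, the process $G$ is a nonnegative $Q$-local martingale. Hence, for $\eta>0$,
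$$Q\Big(\sup_{t\ge\sigma_\delta}G_t>\eta\Big)\le E_Q[1\wedge(G_{\sigma_\delta}/\eta)]\longrightarrow0\qquad(\delta\downarrow0).$$
Thus $G$ vanishes $Q$-a.s., and $Q(\sigma<T)=0$. This event belongs to $\mathcal F_\sigma$, so it is also $P$-null. Therefore $G=0$. □

**5. Hedging issues.** We return to almost simple strategies. The superhedging price of a bounded claim $f$ is
$$\pi(f)=\inf\{x\in\mathbb R:x+(\varphi\cdot X)_T\ge f\text{ a.s. for some admissible almost simple }\varphi\}.$$
The hedge must succeed almost surely, and not only in an approximate sense.

THEOREM 5. *If* (NA) *holds, then for every bounded random variable $f$,*
$$\pi(f)=\inf_R\ \sup_{Q\in\mathcal M(0,R)}E_Qf,$$
*where the infimum is over all controls.*

PROOF. Suppose that $x+(\varphi\cdot X)_T\ge f$ with $\varphi$ admissible and almost simple. Take $R=(\varphi\cdot X)/\varepsilon$. Under any $Q\in\mathcal M(0,R)$, the local martingale $\varphi\cdot Y$ stays within $\varepsilon$ of $\varphi\cdot X$. It is thus bounded below and is a supermartingale. Hence $E_Qf\le x+\varepsilon$, which shows that the right side is at most $\pi(f)$.

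For the reverse inequality, fix $R$ and use Lemma 4 with $\sigma=0$. Let $x$ be the supremum of $E_Qf$ over the local martingale measures $Q\sim P'$ of $Y$. By Lemma 7, all these measures belong to $\mathcal M(0,R)$. By (C) and Lemma 1, there is $\psi$, admissible and almost simple under $P'$, such that
$$x+\varepsilon+(\psi\cdot Y)_T\ge f\qquad P'\text{-a.s.}$$
Apply Lemma 6(ii) with $K>\|f\|_\infty+|x|$. It gives an admissible almost simple $\varphi$ with $x+2\varepsilon+(\varphi\cdot X)_T\ge f$ $P$-a.s. Hence $\pi(f)\le x\le\sup_{Q\in\mathcal M(0,R)}E_Qf$. □

EXAMPLE 5. Let $X=B+g$ be as in Example 1, and let $f=u(X_T)$ with $u$ bounded and Lipschitz. Adding coordinates to a control makes $\mathcal M(0,R)$ smaller, so we may restrict attention to controls that include $(t,X_t)/\varepsilon$.

Under any corresponding $Q$, we have $|X_T-Y_T|\le\varepsilon$ and $T-\varepsilon\le[Y]_T\le T$. By the Dambis–Dubins–Schwarz theorem, $Y_T$ is within $\sqrt\varepsilon$ in $L^2$ of a normal variable with mean zero and variance $T$. Letting $\varepsilon\downarrow0$ in Theorem 5 gives
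$$\pi(f)=-\pi(-f)=E\,u(B_T).$$
So the claim has a unique price, and it can be superhedged from any larger capital with finitely many trades, although $X$ is not a semimartingale under any $Q\ll P$.
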